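# Walking around a polyform: a short proof of the polyform hinged-dissection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine, Demaine, Eppstein, Frederickson and Friedman proved that one cycle of $kn$ hinged pieces forms every gluing of $n$ copies of a $k$-gon along corresponding edges. They gave further arguments for regular polygons, for polyabolos, and for tiles of several shapes. We derive all four results, with the same piece counts, from one observation: if $n$ copies of a figure are pinned together in a tree at corresponding points, then one walk around the tree is $n$ walks around the figure.

## 1. The theorem

A polygon is bounded by disjoint simple closed polygonal curves, and is *simple* if it has no holes. Rigid motions preserve orientation.

An *$n$-form of type $P$* consists of $n$ nonoverlapping copies of the polygon $P$, called *tiles*, glued edge to edge so that their adjacency graph is connected. It is *restricted* if, whenever two tiles share an edge, some rigid motion takes one tile to the other and that edge to itself. This motion is not the identity, so it is the half-turn about the midpoint of the edge.

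A *necklace* is a cyclically hinged dissection. Each piece has two distinct vertices, its tail and its head, and the head of each piece is hinged to the tail of the next. As in [1], pieces may overlap while moving. In their final positions they may not overlap, be flipped over, or have crossing hinges.

**Theorem** ([1]). *For each $n\ge1$ and each family below, a single necklace with at most the stated number of pieces forms every member of the family.*

* **(a)** *The restricted $n$-forms of a polygon $P$ with $k$ vertices: $kn$ pieces.*
* **(b)** *The $n$-forms of a regular $k$-gon, for $n\ge2$: $\lceil k/2\rceil(n-1)$ pieces.*
* **(c)** *The $n$-forms of a right isosceles triangle (the $n$-abolos): $4n$ pieces.*
* **(d)** *The restricted $n$-forms of all the types $P_1,\dots,P_r$, where $P_i$ has $p_i$ edges and one $m$-piece hinged dissection $H$ forms every $P_i$: $\;(3m-3+\sum_i p_i)\,n$ pieces.*

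These are Theorem 13, Corollary 10, Theorem 11 and Theorem 14 of [1], and they cover every claim in its abstract. The statement of Theorem 14 there uses the letter $n$ for both our $m$ and our $n$. Its proof builds a cycle of at most $3m-3+\sum p_i$ pieces and repeats it once per tile, which is the count in (d).

### Previous proofs

The simplest proof I know is the original one. It cuts a tile into a necklace and then splices in further tiles one at a time, checking for each family that the splice produces the right necklace. The result was extended to polyhedra in [4]. Abbott et al. [2] later proved that any finite set of polygons of equal area has a common hinged dissection. That theorem gives existence, but by a longer argument and without these counts.

### What is new

The contribution is the proof. We reverse the order of the construction: **first hinge the whole tiles together, then cut.** The cutting step, Lemma 1, is a known device ([1, Lemma 15], [3], [2, Theorem 9]), and we prove it here. The new step is Lemma 2. It develops the remark in [1] that switching tiles at a shared midpoint preserves the order of the pieces.

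Lemma 1, which [1] already needs for (d), then produces the necklaces for all four parts. The following parts of the original proof are no longer needed:

* the splicing framework (Proposition 1 and Lemmas 2 and 3 of [1]) and its separate verification for each family;
* the triangulation, dual tree and treatment of symmetric tiles in (a);
* the adjustment for odd $k$ at each splice in (b);
* the separate attachment analysis in (c), since polyabolos, which fall outside the general result of [1], are a special case of Lemma 2;
* the second round of cuts that brings hinges to the edge midpoints in (d).

The necklaces obtained in (b) and (c), including the saving from leaving one tile uncut in (b), are those of [1]. No result from the references is assumed.

## 2. Walking around a tree

We use the model of [1], with the cyclic order at a hinge made explicit as in [2, §2]. A *hinged dissection* is a finite set of simple polygons, the *pieces*, connected by hinges. A *hinge* pins together one boundary point from each of one or more pieces, and fixes a cyclic order on those pieces. No point of a piece belongs to two hinges. A hinge on only one piece constrains nothing, and we call it a *mark*.

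A *placement* moves the pieces rigidly so that:

* their interiors are disjoint;
* the points of each hinge coincide, with its pieces in the prescribed counterclockwise order;
* no two hinges *cross*, that is, no four pieces around a point belong alternately to two hinges at that point.

The dissection then *forms* the union of the placed pieces.

Call a hinged dissection $T$ a *tree* if its piece–hinge incidence graph is a tree and every piece has at least two hinges, counting marks. The hinges divide the boundaries of the pieces into *arcs*, which we orient counterclockwise. Suppose an arc of piece $A$ ends at hinge $h$. Its *successor* is the arc that starts at $h$ on the piece following $A$ in the cyclic order of $h$. If $h$ is a mark, that piece is $A$ itself.

Following successors is the usual *walk around a tree*, and it runs through all the arcs in one cycle. Indeed, if there are several pieces, one of them is joined to the rest at only one hinge. The walk makes one detour around that piece, so we may delete it and use induction.

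In each piece, make polygonal cuts from an interior point to the hinges, disjoint except at that point. This divides the piece into simple polygons, called *sectors*, one for each arc. Hinge each sector, at the end of its arc, to the sector of the successor arc. The result is a necklace $N(T)$ with one piece per arc.

**Lemma 1.** *Every placement of a tree $T$ is also a placement of $N(T)$.*

*Proof.* Only crossings need checking. At a hinge of $T$ with $d$ pieces, each piece is split into two sectors. In counterclockwise order, the sector whose arc starts there comes first, followed by the one whose arc ends there. The $d$ new hinges therefore pair off neighbours among these $2d$ sectors, and do not cross one another. A crossing between new hinges arising from different hinges of $T$ would be a crossing in $T$. ∎

Write $N(T)^n$ for the necklace whose cyclic sequence of pieces is that of $N(T)$ repeated $n$ times. Once the cuts are fixed, it depends only on $T$ and $n$, and not on a placement of $T$.

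**Lemma 2.** *Let the tree $T$ be placed so as to form $P$. Let $F$ be an $n$-form of type $P$, with a rooted spanning tree of its adjacency graph. Suppose that each tile is filled by a copy of the placed $T$, and that each child's copy is obtained from its parent's by a rotation about a hinge on their common edge. Then $N(T)^n$ forms $F$.*

*Proof.* **Pin the tiles together.** For each parent and child, the centre of rotation carries a hinge of the parent and the corresponding hinge of the child. Merge these two hinges. If a tile has several hinges at that point, use its *first* one, meaning the first met when sweeping counterclockwise through the tile's interior angle. Order the pieces of each merged hinge counterclockwise. We have joined $n$ trees along a tree, so the result $T^*$ is a tree.

**No hinges cross.** A new crossing would involve a merged hinge $M$ and another hinge $g$ at the same point. The tiles of $M$ are consecutive around that point, because each merge is across a common edge. So if $g$ has no piece in these tiles, it does not cross $M$. Otherwise $g$ is an unmerged hinge of one of these tiles. The first hinge of that tile begins before $g$ and does not cross $g$, so within the tile it has no piece between two pieces of $g$. Again $g$ does not cross $M$. Thus $T^*$ forms $F$.

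**Walk around.** The copies of $T$ joined at a merged hinge are rotations of one another about it. Its cyclic order therefore reads
$$A_1,\dots,A_d,\;\;A_1,\dots,A_d,\;\;\dots,\;\;A_1,\dots,A_d,$$
with one block per tile, where $A_1,\dots,A_d$ is the cyclic order at a single hinge of $T$. Hence, for every arc $a$ of $T$,

> the successor in $T^*$ of a copy of $a$ is a copy of the successor of $a$ in $T$.

The walk around $T^*$ contains $n$ copies of each arc, so it is the walk around $T$ repeated $n$ times. Cutting all copies of $T$ alike gives $N(T^*)=N(T)^n$, and this necklace forms $F$ by Lemma 1. ∎

## 3. Proof of the theorem

In each case we choose $T$, put a copy of it in the root tile, and pass it down the spanning tree by rotations. Each other tile receives its copy from its unique parent, so there is no consistency condition to check.

### (a) Restricted polyforms

Suppose $P$ is simple; holes are treated after (d). Let $T$ be the single piece $P$, marked at the midpoints of its $k$ edges. Adjacent tiles differ by the half-turn about the mark on their common edge. Lemma 2 gives a necklace of $kn$ pieces. ∎

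### (b) Regular polygons

Number the vertices $v_1,\dots,v_k$ counterclockwise. Let $T$ be the single piece $P$, marked at its $s=\lceil k/2\rceil$ odd-numbered vertices. Every edge has a marked endpoint, and adjacent regular $k$-gons differ by a rotation about either endpoint of their common edge. Lemma 2 gives the necklace $(S_1\cdots S_s)^n$, where the sectors are numbered counterclockwise from $v_1$.

To save $s$ pieces, root the spanning tree at a leaf $L$. Put $T$ in $L$ so that $v_1v_2$ is the edge shared with its only child $L'$. Then $L'$, with its sectors, is obtained by rotating $L$ clockwise about $v_1$ through the interior angle of $P$. So the sector $S_s$ of $L'$ contains the common edge, and the walk goes from this sector through all $s$ sectors of $L$ consecutively.

Fuse these $s+1$ sectors into one simple polygon. Its shape, tail and head do not depend on the polyform. Fusing deletes $s$ hinges and leaves the order of the remaining ones around each point unchanged, so it creates no crossing. The resulting necklace has $s(n-1)$ pieces. ∎

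### (c) Polyabolos

Halve each tile along its altitude to the hypotenuse. The $n$-abolo becomes a $2n$-form of a smaller right isosceles triangle. Let $T$ be this smaller triangle, marked at its right-angle vertex and at the midpoint of its hypotenuse.

Two small triangles adjacent across an altitude or an original hypotenuse differ by a quarter-turn about their common right-angle vertex. Two adjacent across an original leg differ by the half-turn about the midpoint of their common hypotenuse. Lemma 2 gives $2\cdot 2n=4n$ pieces. ∎

### (d) Several types

Detach pieces of $H$ from hinges until its incidence graph is a tree, and discard any hinges left with one piece. The result still forms every $P_i$. If it has $h$ hinges, it has $m+h-1\ge 2h$ piece–hinge incidences. Thus $h\le m-1$, and there are at most $2m-2$ incidences.

For each $i$, place the dissection as $P_i$. At every edge midpoint that has no hinge, put a mark on a piece containing that midpoint. This adds at most $\sum p_i$ marks.

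Every piece now has a hinge. There is more than one hinge, so by connectedness some piece has two. Add a mark to each piece that has only one hinge; there are at most $m-1$ such pieces.

We obtain a tree $T$. It has one arc per incidence, hence at most
$$(2m-2)+\sum_i p_i+(m-1)=3m-3+\sum_i p_i$$
arcs. It forms each $P_i$ with a hinge at every edge midpoint. By Lemma 2, applied with half-turns as in (a), the single necklace $N(T)^n$ forms every restricted $n$-form of every type $P_i$. ∎

### Part (a) when $P$ has holes

An edge of a hole is never shared, since the neighbouring tile would have to fit inside a hole of smaller diameter than $P$. So only the outer edges need marks, and there are at most $k-3$ of them.

Cut $P$ into two simple polygons along a simple path that starts and ends on the outer boundary and passes once through each hole. Hinge the two polygons at one end of the path. The construction in (d), with $m=2$ and only the outer midpoints marked, uses at most $3+(k-3)=k$ pieces per tile. ∎

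## References

Statement numbers refer to the arXiv versions.

[1] E. D. Demaine, M. L. Demaine, D. Eppstein, G. N. Frederickson and E. Friedman, Hinged dissection of polyominoes and polyforms, *Computational Geometry: Theory and Applications* 31(3) (2005), 237–262. arXiv:cs/9907018.

[2] T. G. Abbott, Z. Abel, D. Charlton, E. D. Demaine, M. L. Demaine and S. D. Kominers, Hinged dissections exist, *Discrete & Computational Geometry* 47(1) (2012), 150–186. arXiv:0712.2094.

[3] D. Eppstein, Hinged kite mirror dissection, 2001. arXiv:cs/0106032.

[4] E. D. Demaine, M. L. Demaine, J. F. Lindy and D. L. Souvaine, Hinged dissection of polypolyhedra, *Proc. WADS 2005*, Lecture Notes in Computer Science 3608, 205–217.
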